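# The limit networks of reinforcement learning: almost sure convergence and complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kious and Tarrès introduced a model of network formation by reinforcement learning, which contains Skyrms's signaling game. They proved that certain star forests arise with positive probability, and conjectured that the occupation measure converges almost surely to a stable equilibrium. We prove almost sure convergence on every finite network and determine exactly which limits occur. The edges used at a linear rate form a balanced star forest. Every remaining vertex eventually communicates with a single neighbour, at an explicit sublinear power rate. For the signaling game with equiprobable states, no state or signal falls out of use, and the limit graph is almost surely a spanning star forest.

## 1. Introduction

### The model

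Take a finite simple graph with affinities $a_e\ge0$ and initial weights $V_e(0)>0$. In each round, every vertex independently chooses an incident edge with probability proportional to its weight. Independently, Nature draws a set of vertices from a fixed law. An edge *succeeds* if both endpoints choose it and both lie in Nature's set. Its weight $V_e$ then increases by $a_e$.

Let $p_e$ be the probability that Nature's set contains both endpoints of $e$, and put $w_e=a_ep_e$. Edges with $w_e=0$ never change weight. Let $E\neq\emptyset$ be the set of edges with $w_e>0$, and $\mathbb V$ the set of their endpoints. From now on "edge" and "neighbour" refer to $(\mathbb V,E)$.

Put $V_i=\sum_{e\in E,\,e\ni i}V_e$. Given the history $\mathcal F_n$, the edge $e=ij$ succeeds in round $n+1$ with probability
$$q_e(n)=\frac{p_eV_e(n)^2}{(V_i(n)+\kappa_i)(V_j(n)+\kappa_j)},$$
where the constant $\kappa_i\ge0$ is the total weight of the discarded edges at $i$. Let $E_\infty$ be the set of edges that succeed infinitely often.

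### Previous results

Argiento, Pemantle, Skyrms and Volkov [1] proved almost sure convergence to a perfect matching in the signaling game with two equiprobable states and two signals. Hu, Skyrms and Tarrès [6] treated any number of states and signals, and Kious and Tarrès [7] treated the general model. These two papers show that:

* the expected payoff converges, and the occupation measure (the normalized vector of weights) approaches the *set* of equilibria of the mean-field equation;
* the stable equilibria in which no vertex falls out of use are those carried by balanced spanning star forests;
* each such forest is the limit graph *with positive probability*.

To my knowledge these are the best results available. Kious and Tarrès write: "We believe but cannot prove that $x_n$ converges a.s. to some stable equilibrium". As they explain, the equilibria are not isolated, and vertices can fall out of use. The process then approaches a boundary where the vector field is discontinuous, so the general theorems on avoidance of unstable equilibria [3, 9, 10] do not apply directly.

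### New results

A *configuration* is a triple $(S,x,\pi)$ with the following properties.

* **(C1)** $S\subset E$ is a union of vertex-disjoint stars, each with at least one edge, and $w_e$ is constant on each star. Let $B$ be the vertex set of $S$.
* **(C2)** The numbers $x_e$, $e\in S$, are positive. On each star they sum to the common value of $w_e$. Put $x_i=\sum_{e\in S,\,e\ni i}x_e$.
* **(C3)** The map $\pi$ assigns to each $v\in\mathbb V\setminus B$ a neighbour in $B$, and $\gamma_v:=w_{v\pi(v)}/x_{\pi(v)}<1$.
* **(C4)** $\gamma_u+\gamma_v>1$ whenever $u,v\notin B$ are neighbours.

**Theorem 1.**

(a) *Almost surely there is a configuration $(S,x,\pi)$ such that*
$$E_\infty=S\cup\{v\pi(v):v\notin B\},\qquad V_e(n)/n\to x_e\quad(e\in S),$$
*and, for each $v\notin B$, $V_{v\pi(v)}(n)/n^{\gamma_v}$ converges to a finite positive limit.*

(b) *Conversely, fix a configuration $(S,x,\pi)$ and $\epsilon>0$. With positive probability the configuration in (a) is $(S,x',\pi)$ with $\max_e|x'_e-x_e|<\epsilon$.*

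In particular the occupation measure converges almost surely to a single point. If $B=\mathbb V$, then (C1) and (C2) are exactly the characterization of stable equilibria in [7]. If $B\ne\mathbb V$, the limit lies on the boundary, where [7] does not define stability. It is then a stable equilibrium of the network induced on $B$, and the share of every other vertex decays polynomially. In this sense (a) proves the conjecture. The case $B=\mathbb V$ of (b) is the positive-probability theorem of [7].

**Corollary 2.** *Suppose $w_e$ is constant on $E$, as in the signaling game of [6]. Then almost surely every vertex communicates at a positive limiting rate, and $E_\infty$ is a star forest covering all vertices.*

Indeed, $x_{\pi(v)}\le w$, so (C3) forces $B=\mathbb V$. Thus the limit graphs found in [6] are the only ones. On the 4-cycle this recovers [1].

In contrast, take two signals and two states of probabilities $p_1>p_2>0$, with $a_e=1$. By (b), with positive probability the rarer state is communicated only of order $n^\gamma$ times. The exponent can fall in any open subinterval of $(p_2/p_1,1)$.

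### Method and standard tools

Section 3 proves convergence using an entropy-like Lyapunov function that stays continuous at the boundary. The use of Łojasiewicz's inequality in stochastic approximation follows [2, 11]. Section 4 finds the growth exponents of all vertices. Sections 5–7 exclude the unwanted limits by comparing two independent continuations of the same history. Writing an unstable coordinate as discounted future noise is an idea of [3].

Besides elementary martingale theory, we use three results.

* **Łojasiewicz's inequality** [8]. If $Q$ is a real polynomial and $s_0$ is any point, then $|Q(s)-Q(s_0)|^\rho\le C|\nabla Q(s)|$ near $s_0$, for some $\rho<1$.
* **Dominated convergence for conditional expectations** [4]. If $Z_m\to Z$ almost surely and boundedly, then $\mathbf E[Z_m|\mathcal F_m]\to\mathbf E[Z|\mathcal F_\infty]$ almost surely.
* **The martingale central limit theorem** [5]. Suppose the increments in a martingale array are bounded by constants tending to $0$, and the summed conditional variances tend in probability to a constant $s^2$. Then the sums converge in law to $N(0,s^2)$.

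## 2. Preliminaries

Write $\Delta f(n)=f(n+1)-f(n)$. We often omit the argument $n$. Let $I_e(n)$ indicate success of $e$ in round $n+1$. For $e=ij$ put
$$\xi_e=a_e(I_e-q_e),\qquad x_e=\frac{V_e}n,\qquad x_i=\frac{V_i}n,\qquad y_e=\frac{w_ex_e}{x_ix_j}.$$
The $\xi_e$ are bounded martingale differences. We have $c/n\le x_e\le C$ and
$$a_eq_e=x_ey_e+O(q_e/V_e),\qquad x_ey_e\le w_e. \tag{2.1}$$
We will use the following consequence of Abel summation:
$$\text{if } 0<b_n\uparrow\infty \text{ and } \textstyle\sum b_nc_n \text{ converges, then } \sum_{k\ge n}c_k=o(1/b_n). \tag{2.2}$$

**Lemma 3.** *For every edge $e=ij$ and every $\delta>0$,*
$$\mathbf E\Big[\sum_{n\ge m}\frac{I_e+q_e}{V_e^{1+\delta}}\,\Big|\,\mathcal F_m\Big]\le C_\delta V_e(m)^{-\delta}.\tag{2.3}$$
*In particular $\sum_n1/(V_iV_j)<\infty$ almost surely. Moreover, $\log V_e(n)-\sum_{1\le k<n}y_e(k)/k$ converges almost surely. Given $\mathcal F_m$, its oscillation over $n\ge m$ has expectation at most $CV_e(m)^{-1/2}$.*

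*Proof.* The sum involving $I_e$ is at most $\sum_{k\ge0}(V_e(m)+ka_e)^{-1-\delta}$. The sum involving $q_e$ has the same conditional expectation. This gives (2.3), and the second claim follows from $q_e/V_e^2\asymp1/(V_iV_j)$.

Put $\chi_e=(V_e/a_e)\log(1+a_e/V_e)=1+O(1/V_e)$. By (2.1),
$$\Delta\log V_e=\frac{y_e}n+\frac{\chi_e\xi_e}{V_e}+O\Big(\frac1{V_iV_j}\Big).\tag{2.4}$$
The martingale term has conditional variance $O(1/(V_iV_j))$. Now apply (2.3) with $\delta=1$ and Doob's inequality. ∎

We have $\Delta x_e=(a_eI_e-x_e)/(n+1)$ and $V_e\le Cn$. So (2.1), (2.3), and (2.2) with $b_n=n^{1/3}$ give, almost surely,
$$\Delta x_e=\frac{x_e(y_e-1)}{n+1}+\varepsilon_e(n),\qquad\sum_{k\ge n}\varepsilon_e(k)=o(n^{-1/3}).\tag{2.5}$$

## 3. Convergence to a point

For $x\in(0,K]^E$, define $x_i=\sum_{e\ni i}x_e$ and $y_e$ as above, and set
$$\Phi(x)=\sum_ex_e(1+\log y_e)=\sum_ex_e\big(1+\log(w_ex_e)\big)-\sum_ix_i\log x_i,$$
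$$D(x)=\sum_ex_e(y_e-1)\log y_e\ge0.$$
The function $\Phi$ is bounded, and $\partial_e\Phi=\log y_e$. The inequality $(a-b)\log(a/b)\ge(a-b)^2/\max(a,b)$, with $a=x_ey_e$ and $b=x_e$, gives
$$|x_e(y_e-1)|\le C\sqrt{D(x)}.\tag{3.1}$$

**Lemma 4.** *There are a finite set $\mathcal C\subset\mathbb R$ and $\vartheta\in(\frac12,1)$ such that $\operatorname{dist}(\Phi(x),\mathcal C)\le CD(x)^\vartheta$ on $(0,K]^E$.*

*Proof.* For $F\subset E$ define the polynomial
$$Q_F(s)=\sum_is_i^2-\sum_{ij\in F}s_i^2s_j^2/w_{ij}.$$
Given $x$, take $F=\{e:\frac12\le y_e\le2\}$ and $s_i=\sqrt{x_i}$. By the definition of $D$,
$$\sum_{e\in F}x_e(y_e-1)^2+\sum_{e\notin F}x_e(1+|\log y_e|)\le CD.$$
Since $Q_F(s)=2\sum_ex_e-\sum_{e\in F}x_e/y_e$, it follows that
$$\Phi(x)-Q_F(s)=\sum_{e\in F}x_e\Big(\log y_e-1+\frac1{y_e}\Big)+\sum_{e\notin F}x_e(\log y_e-1)=O(D).$$
Also $\frac12s_i\partial_iQ_F(s)=\sum_{e\ni i}x_e(1-1_{e\in F}/y_e)$. By Cauchy–Schwarz the square of this is at most $Cx_iD$. Hence $|\nabla Q_F(s)|^2\le CD$.

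There are finitely many polynomials $Q_F$, and $s$ ranges in a compact set. Cover this set by finitely many neighbourhoods on which Łojasiewicz's inequality holds. We get a finite set $\mathcal C$ and $\rho\in(\frac12,1)$ with $\operatorname{dist}(Q_F(s),\mathcal C)\le C|\nabla Q_F(s)|^{1/\rho}$. With $\vartheta=1/(2\rho)$ this gives $\operatorname{dist}(\Phi,\mathcal C)\le C(D+D^\vartheta)$, which suffices because $\Phi$ is bounded. ∎

**Proposition 5.** *Almost surely $x(n)$ converges to a limit $x^*$.*

*Proof.* The Hessian form of $\Phi$ is
$$h\mapsto\sum_e\frac{h_e^2}{x_e}-\sum_i\frac{(\sum_{e\ni i}h_e)^2}{x_i}.$$
Its absolute value is at most $\sum_eh_e^2/x_e$. Also $x_e(n+1)\ge x_e(n)/2$ and $|\log y_e|=O(\log n)$. Write $\Phi_n,D_n$ for the values at $x(n)$. Taylor's formula and (2.1) give
$$\Delta\Phi_n=\frac{D_n}{n+1}+\sum_e\frac{\xi_e\log y_e}{n+1}+O\Big(\frac{\log n}n\sum_e\frac{I_e+q_e}{V_e}+\frac1{n^2}\Big).$$
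After multiplication by $n^{1/3}$, the last two terms form almost surely convergent series. The first is an $L^2$-bounded martingale, and the second converges by (2.3). Since $\Phi$ is bounded, we conclude that $\sum D_n/(n+1)<\infty$, that $\Phi_n$ has a limit $\Phi_\infty$, and that
$$\Phi_\infty-\Phi_n=\sum_{k\ge n}\frac{D_k}{k+1}+o(n^{-1/3}).$$
As $\liminf D_n=0$, Lemma 4 gives $\Phi_\infty\in\mathcal C$. Therefore $|\Phi_\infty-\Phi_n|\le CD_n^\vartheta$ for large $n$.

Put
$$G_n=n^{-1/3}+\sum_{k\ge n}\frac{D_k}{k+1},\qquad d_n=(n+1)(G_n-G_{n+1})\ge D_n+cn^{-1/3}.$$
For large $n$ we have $G_n\le Cd_n^\vartheta$, so $\sqrt{d_n}\le Cd_nG_n^{-1/(2\vartheta)}$. By (3.1),
$$\frac{|x_e(y_e-1)|}{n+1}\le C(G_n-G_{n+1})G_n^{-1/(2\vartheta)}\le C\int_{G_{n+1}}^{G_n}u^{-1/(2\vartheta)}\,du.$$
This is summable because $2\vartheta>1$. Now use (2.5). ∎

## 4. Growth exponents

Let $B=\{i:x_i^*>0\}$, and call the other vertices *marginal*. The *core* $S$ is the set of edges of $E_\infty$ with both endpoints in $B$.

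**Proposition 6.** *Almost surely the following hold.*

1. *The formula $1/\gamma_i=\sum_{j:\,ij\in E_\infty}x_j^*/w_{ij}$ defines a number $\gamma_i\in(0,1]$, equal to $1$ on $B$. Up to a convergent sequence, $\log V_i(n)$ equals $\sum_{k<n}(\gamma_i+o(1))/k$.*
2. *For $e=ij$, the ratio $V_e/V_i$ converges to a limit $\theta_{i,e}$. It equals $\gamma_ix_j^*/w_e$ if $e\in E_\infty$, and $0$ otherwise.*
3. *For $e=ij\in E_\infty$, we have $y_e\to\gamma_e:=\gamma_i+\gamma_j-1\ge0$.*

*In particular, every vertex has an $E_\infty$-neighbour in $B$, and $x_{ij}^*=x_i^*x_j^*/w_{ij}>0$ on the core.*

*Proof.* We have
$$-\Delta(1/V_e)=\frac{a_eq_e+\xi_e}{V_e(V_e+a_e)}.$$
The martingale $\sum\xi_e/(V_e+a_e)$ converges by (2.3). Sum the display from $n$ to $\infty$ and use (2.2) with $b_n=V_e(n)$. This gives
$$\frac1{V_e(n)}\sim w_e\sum_{k\ge n}\frac1{V_i(k)V_j(k)}\qquad(e=ij\in E_\infty).\tag{4.1}$$

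Let $T_i(n)=\sum_{k\ge n}1/(kV_i(k))$. It is finite by Lemma 3, and it is at least $c/n$. By (4.1), $V_{ij}T_i\to x_j^*/w_{ij}$ for $ij\in E_\infty$, including when $x_j^*=0$. For the other edges $V_{ij}T_i\to0$. Hence $V_iT_i\to1/\gamma_i$, where for the moment $\gamma_i=\infty$ is allowed. Now
$$\frac{T_i(n+1)}{T_i(n)}=1-\frac1{nV_i(n)T_i(n)}.$$
The bound $T_i\ge c/n$ therefore forces $\gamma_i\le1$. Parts 1 and 2 follow from $V_i\sim1/(\gamma_iT_i)$.

Summability of $1/(V_iV_j)$ gives $\gamma_i+\gamma_j\ge1$. By (4.1) and part 1,
$$\frac1{y_e(n)}\sim\frac1n\sum_{k\ge n}\frac{V_i(n)V_j(n)}{V_i(k)V_j(k)}\longrightarrow\int_1^\infty t^{-\gamma_i-\gamma_j}\,dt.$$
Here we use dominated convergence if $\gamma_e>0$, and Fatou's lemma if $\gamma_e=0$. This proves part 3. ∎

## 5. Continuations of a typical history

Fix an outcome $\omega$. Let $\mathbf P_m$ be the law of the process conditioned on its first $m$ rounds being those of $\omega$. In Sections 5–7, the symbols $E_\infty,B,x^*,\gamma,\theta$ denote the limit data **of $\omega$**, and are treated as constants. Write $t=n/m$.

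**Lemma 7.** *For almost every $\omega$ there are $\epsilon_m\to0$ and events $\Omega_m$ with $\mathbf P_m(\Omega_m)\to1$ on which the following holds. The trajectory has the same sets $E_\infty$, $B$ and $\{i:\gamma_i=1\}$ as $\omega$, and for all $n\ge m$:*

* **(T1)** *$V_e(n)=V_e(m)$ for $e\notin E_\infty$;*
* **(T2)** *the quantities $x_i$, $V_e/V_i$ (for $e\ni i$) and $y_e$ (for $e\in E_\infty$) are within $\epsilon_m$ of $x_i^*$, $\theta_{i,e}$ and $\gamma_e$;*
* **(T3)** *$|\log(V_i(n)/V_i(m))-\gamma_i\log t|\le\epsilon_m(1+\log t)$ for all $i$.*

*Proof.* Let $Z_m$ be the smallest tolerance for which a trajectory satisfies (T1)–(T3) relative to its own limit data. Cap it at $1$, and set it to $1$ if (T1) fails. By Propositions 5 and 6, $Z_m\to0$ almost surely. Hence $\mathbf E[Z_m|\mathcal F_m]\to0$ almost surely.

Let $\Xi$ be the bounded random vector listing all the limit data, including the indicators of the three sets. Martingale convergence for $\Xi$ and $|\Xi|^2$ gives $\mathbf E_m|\Xi-\Xi(\omega)|^2\to0$ for almost every $\omega$. Markov's inequality completes the proof. ∎

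**Conventions for Sections 5–7.** Fix such an $\omega$. Let $\sigma$ be the first $n\ge m$ at which one of (T1)–(T3) fails. All martingales are stopped at $\sigma$, which changes nothing on $\Omega_m$. The notation $o(1)$ refers to $m\to\infty$, uniformly over $m\le n<\sigma$. Constants may depend on $\omega$, but not on $m$ or $n$.

Since $V_e=y_eV_iV_j/(w_en)$, we have for $e\in E_\infty$
$$V_e(n)=(1+o(1))V_e(m)\,t^{\gamma_e+o(1)}\ \text{ if }\gamma_e>0,\qquad V_e(n)\le n^{o(1)}\ \text{ if }\gamma_e=0.\tag{5.1}$$

Doob's inequality on the blocks $2^km\le n\le2^{k+1}m$ gives the following bound.

**(M)** Let $Y$ be a martingale with $Y(m)=0$ whose increments have conditional variance at most $v\,t^{2\eta}/n$, and let $\eta'>\eta$. If $\eta>0$, then $\sup_nt^{-\eta'}|Y(n)|$ has $L^2$ norm at most $C\sqrt v$. If $\eta<0$, the same holds for $\sup_nt^{-\eta'}|Y(\infty)-Y(n)|$.

Let $E_+=\{e\in E_\infty:\gamma_e>0\}$.

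**Lemma 8.** *Fix $\lambda\ge0$. There is a centred Gaussian vector $(\mathcal N_e)_{e\in E_+}$ with the following properties.*

1. *Let $c_e(n)$ be $\mathcal F_n$-measurable coefficients, depending on $m$, with $|c_e(n)|\le Ct^{o(1)}$. Suppose $c_e(n)=\phi_et^{-\lambda}+o(1)$ uniformly for bounded $t$. Then under $\mathbf P_m$,*
$$\sum_{m\le n<\sigma}\ \sum_{e\in E_+}c_e(n)\frac{\sqrt{V_e(m)}}{V_e(n)}\,\xi_e(n)\ \Longrightarrow\ \phi\cdot\mathcal N.$$
*Finitely many such sums converge jointly.*
2. *The non-core coordinates of $\mathcal N$ are nondegenerate, independent of each other, and independent of the core coordinates.*
3. *If $\phi$ is supported on one component of the core and takes both signs, then $\phi\cdot\mathcal N$ is nondegenerate.*

*Proof.* We first check that $\operatorname{Cov}(\xi_e,\xi_f|\mathcal F_n)/\sqrt{x_ex_f}=\Sigma_{ef}+o(1)$ for a constant matrix $\Sigma$. For two core edges this follows from (T2), because joint success probabilities are polynomials in the choice probabilities.

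If $e$ is not in the core, then $q_e=o(1)$, and so $\Sigma_{ee}=a_e\gamma_e>0$. Two distinct edges succeed together with probability at most $Cq_eq_f$. Hence $\Sigma_{ef}=0$ for all $f\ne e$.

On $m\le n\le Km$ the summands in part 1 tend uniformly to $0$, since $V_e(m)\to\infty$. By (5.1), their conditional variances sum, in probability, to
$$\sum_{e,f}\phi_e\phi_f\Sigma_{ef}\int_1^Kt^{-2\lambda-\gamma_e-1}dt.$$
The rest of the sum has variance $O(K^{-c})$ for some $c>0$. The martingale central limit theorem gives parts 1 and 2, with covariance matrix $\Sigma_{ef}/(2\lambda+\gamma_e)$. Joint convergence follows by taking linear combinations.

For part 3, let $e$ be an edge of the component. Suppose Nature allows $e$, both endpoints choose it, and every other vertex of the component chooses a core edge leading closer to $e$. This has probability bounded below, and then $e$ is the only edge of the component that succeeds. So, under the limiting choice probabilities, $\sum_f\phi_fa_fI_f/\sqrt{x_f^*}$ takes both signs. Its variance $\phi^T\Sigma\phi$ is therefore positive. ∎

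## 6. Excluding linearly unstable limits

**Proposition 9.** *Almost surely the following hold.*

1. *Every component of the core is a star. If $c$ is its centre, then $w_e=x_c^*$ on all its edges.*
2. *Every marginal vertex $v$ has exactly one $E_\infty$-neighbour $\pi(v)$ in $B$. Thus $\gamma_v=w_{v\pi(v)}/x^*_{\pi(v)}$.*
3. *Every edge $e\in E_\infty$ joining two marginal vertices has $\gamma_e=0$.*

*Proof.* Let $V,V'$ be independent processes of law $\mathbf P_m$. We work on $\Omega_m\cap\Omega'_m$.

**Step 1: rescaling.** Put $\rho_i=1$ for $i\in B$. For marginal $v$ put
$$\rho_v(n)=\min\big\{\sqrt{\epsilon_m},\ \sqrt{x_v(m)}\,t^{\epsilon_m}\big\}=o(1).$$
By (T2) and (T3), $x_i(n)\le C\rho_i(n)^2$ for all $i$, and $\rho_v(m)^2=x_v(m)$. For $e=ij\in E_\infty$ define
$$W_e=\sqrt m\,\rho_i\rho_j,\qquad\zeta_e=W_e\,(\log V_e-\log V'_e).$$
The weights $W_e$ are deterministic and nondecreasing, with $W_e(n+1)/W_e(n)=1+o(1)/n$. Also
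$$W_e(m)^2\asymp V_i(m)V_j(m)/m\ge cV_e(m)\to\infty.$$
Since $\gamma_i+\gamma_j\ge1$, (T3) gives
$$\frac{W_e^2}{V_iV_j}\le\frac{Ct^{o(1)}}n,\qquad\frac{W_e}{V_iV_j}\le\frac{o(1)\,t^{o(1)}}n.\tag{6.1}$$

**Step 2: linearization.** At fixed $n$,
$$\frac{\partial y_e}{\partial\log V_f}=y_e\Big(1_{e=f}-\sum_{i\in e\cap f}\frac{V_f}{V_i}\Big).\tag{6.2}$$
Interpolate between the two copies by $V^{(s)}_e=V_e^{1-s}(V_e')^s$, $0\le s\le1$. By (T2),
$$\frac{V_i^{(s)}}{V_i^{1-s}(V_i')^s}=\sum_{e\ni i}\Big(\frac{V_e}{V_i}\Big)^{1-s}\Big(\frac{V'_e}{V'_i}\Big)^s=1+o(1).$$
So along the whole segment we have $V_e^{(s)}/V_i^{(s)}=\theta_{i,e}+o(1)$, $x_i^{(s)}\le C\rho_i^2$, and $y_e^{(s)}=\gamma_e+o(1)$ for $e\in E_\infty$.

Take distinct edges $e=ij$ and $f=ik$ in $E_\infty$. On the segment, the entry (6.2) is $O(V_f/V_i)=O(y_fx_k)=O(\rho_k^2)$. After multiplication by $W_e/W_f=\rho_j/\rho_k$, it is $O(\rho_j\rho_k)$. This is $o(1)$ unless $j,k\in B$, and in that case $W_e=W_f$. Integrating along the segment, we get
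$$\big(W_e(y_e-y_e')\big)_{e\in E_\infty}=(J+o(1))\zeta,$$
where $J$ is a constant block-diagonal matrix. It has three kinds of blocks.

* Each core component gives the block $J_{ef}=1_{e=f}-\sum_{i\in e\cap f}x_f^*/x_i^*$. It is self-adjoint in $\ell^2(x^*)$ and satisfies $J\mathbf 1=-\mathbf 1$.
* For each marginal $v$, the edges of $E_\infty$ from $v$ to $B$ give the block $J_{ef}=\gamma_v(1_{e=f}-\theta_{v,f})$. Here $\sum_f\theta_{v,f}=1$, so the block is $\gamma_v$ times a projection of corank one.
* Each $e\in E_\infty$ joining two marginal vertices gives the $1\times1$ block $\gamma_e$.

In particular $J$ is diagonalizable over $\mathbb R$.

**Step 3: $J$ has no positive eigenvalue.** Suppose otherwise, and let $\lambda$ be the smallest positive eigenvalue. For a sequence $z$ put $\|z\|=\sup_{n\ge m}t^{-\lambda/2}|z(n)|$. By (2.4), (6.1) and Step 2,
$$\Delta\zeta=\frac{J\zeta+r}n+\Delta M,\qquad\zeta(m)=M(m)=0,\qquad\|r\|\le o(1)(1+\|\zeta\|),\tag{6.3}$$
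where
$$\Delta M_e=W_e(n+1)\Big(\frac{\chi_e\xi_e}{V_e}-\frac{\chi'_e\xi'_e}{V'_e}\Big).$$
By (6.1) and (M), $\|M\|$ is bounded in probability. Also $\|\zeta\|<\infty$, because $|\zeta|\le C\sqrt m\log n$.

The sequence $z=\zeta-M$ solves $\Delta z=(Jz+f)/n$, with $f=r+JM$ and $z(m)=0$. Consider one coordinate in an eigenbasis, with eigenvalue $\lambda'$. If $\lambda'\le0$, then $|z(n)|\le\sum_{m\le k<n}|f(k)|/k$. If $\lambda'\ge\lambda$, put $\Pi_n=\prod_{m\le k<n}(1+\lambda'/k)\asymp t^{\lambda'}$. Then $z(n)/\Pi_n\to0$, so
$$z(n)=-\Pi_n\sum_{k\ge n}\frac{f(k)}{k\,\Pi_{k+1}}.$$
In both cases $\|z\|\le C\|f\|$. With (6.3), this gives $\|\zeta\|\le C(1+\|M\|)$ for large $m$. Hence $\|r\|\to0$ in probability.

Now let $\phi$ be a left eigenvector for $\lambda$ supported on one block, and define $\Pi_n$ with $\lambda'=\lambda$. Summing the increments of $\phi\cdot\zeta(n)/\Pi_n$ from $m$ to $\infty$ gives
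$$\sum_{n\ge m}\frac{\phi\cdot\Delta M(n)}{\Pi_{n+1}}=-\sum_{n\ge m}\frac{\phi\cdot r(n)}{n\,\Pi_{n+1}}\longrightarrow0\quad\text{in probability}.\tag{6.4}$$
The block of $\phi$ lies in $E_+$. For $e\in E_+$, the ratio $W_e(m)^2/V_e(m)$ tends to a positive constant. If the block is a core block, then $\phi\cdot\mathbf 1=0$, so $\phi$ takes both signs. By Lemma 8, the left side of (6.4) therefore converges in law to a difference of two independent nondegenerate Gaussians. This is a contradiction.

**Step 4: conclusion.** Parts 2 and 3 follow from the second and third kinds of blocks.

A core component that is not a star contains distinct edges $ij,ik$ such that $j$ has degree at least two. As in [7], we test on these two edges. For $\psi=1_{ij}/x^*_{ij}-1_{ik}/x^*_{ik}$,
$$\langle\psi,J\psi\rangle_{\ell^2(x^*)}=\Big(\frac1{x^*_{ij}}-\frac1{x^*_j}\Big)+\Big(\frac1{x^*_{ik}}-\frac1{x^*_k}\Big)>0,$$
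contradicting Step 3. Finally, a leaf $\ell$ of a star with centre $c$ satisfies $x_\ell^*=x^*_{c\ell}=x_c^*x_\ell^*/w_{c\ell}$. Hence $w_{c\ell}=x_c^*$. ∎

## 7. Excluding critical vertices

Call a marginal vertex $v$ *critical* if $\gamma_v=1$. Such a vertex produces no positive eigenvalue of $J$, so a finer argument is needed.

**Proposition 10.** *Almost surely there is no critical vertex.*

*Proof.* Suppose $\omega$ has a critical vertex attached by $\pi$ to a star with centre $c$, leaf set $\Lambda$ and common value $w$. If the star is a single edge, take $c$ to be an endpoint carrying a critical vertex. In this proof $v$ ranges over the marginal vertices attached to this star. Write
$$R_\ell=V_{c\ell},\qquad U_v=V_{v\pi(v)},\qquad w_v=w_{v\pi(v)}.$$
These edges form a tree. Let $\tilde V_i$ be the total weight of the tree edges at $i$. By Proposition 9, (T1) and (5.1), $V_i+\kappa_i-\tilde V_i\le n^{o(1)}$.

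**Step 1: no critical vertex is attached to $c$.** Such a vertex has $w_v=w$. Then, for any leaf $\ell$,
$$y_{vc}-y_{c\ell}=\frac w{x_c}\Big(\frac{U_v}{V_v}-\frac{R_\ell}{V_\ell}\Big)\ge-n^{-1+o(1)}.$$
By Lemma 3, $\log(U_v/R_\ell)$ is bounded below on $\Omega_m$, for large $m$. This contradicts $U_v/n\to0$.

**Step 2: coordinates.** Let $\Lambda_1\neq\emptyset$ be the set of leaves carrying a critical vertex, and let $\Lambda_0=\Lambda\setminus\Lambda_1$. For $\ell\in\Lambda_1$ put $r_\ell=x_\ell^*/w$. Every critical $v$ at $\ell$ has $w_v=wr_\ell$. Trajectories in $\Omega_m$ have the same critical vertices as $\omega$, so almost surely on $\Omega_m$
$$\lim_{n\to\infty}\frac{R_\ell}n=wr_\ell\quad(\ell\in\Lambda_1),\qquad\lim_{n\to\infty}\frac1n\sum_{\ell\in\Lambda}R_\ell=w.\tag{7.1}$$
The point is that these limits are prescribed exactly.

Let $K_\ell$ be the sum of $U_v$ over the critical $v$ at $\ell$, with $K_\ell=0$ on $\Lambda_0$. Put
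$$k_\ell=\frac{K_\ell}{R_\ell},\qquad\beta_\ell=\frac{k_\ell}{1+k_\ell},\qquad\text{and, for }\ell\in\Lambda_1,\quad g_\ell=\log k_\ell+k_\ell.$$
Define a clock by $\tau_m=0$ and $\Delta\tau=w/\tilde V_c$. Then $\tau_n=(1+o(1))\log t$.

For a tree edge $e=ij$ we have $a_eq_e=w_eV_e^2/(\tilde V_i\tilde V_j)+O(n^{-1+o(1)})$. The main term is $\Delta\tau$ times the vector field
$$\dot R_\ell=\frac{R_\ell^2}{\tilde V_\ell},\qquad\dot U_v=\frac{w_v}w\,\frac{\tilde V_c}{\tilde V_{\pi(v)}}\,U_v.$$
A dot denotes differentiation along this field. Each coordinate $X$ used below, as a function of the tree weights, has first derivatives $O(n^{-1+o(1)})$ and second derivatives $O(n^{-2+o(1)})$. This is because $K_\ell=n^{1-o(1)}$ on $\Lambda_1$. Therefore
$$\Delta X=\dot X\,\Delta\tau+\nabla X\cdot\xi+O(n^{-2+o(1)}).\tag{7.2}$$
A direct calculation gives
$$\dot g_\ell=(1+k_\ell)\frac{r_\ell\tilde V_c-R_\ell}{\tilde V_\ell}=r_\ell\frac{\sum_{j\in\Lambda}R_j}{R_\ell}-1+O\Big(\sum_{v\text{ noncritical}}\frac{U_v}n\Big).\tag{7.3}$$

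Suppose $\Lambda_0=\emptyset$. Then $\sum r_\ell=1$, and Cauchy–Schwarz gives $(\sum R_j)(\sum r_\ell^2/R_\ell)\ge1$. The error in (7.3) decays polynomially, and the martingale in (7.2) converges. So $\sum r_\ell g_\ell$ is bounded below on $\Omega_m$, although each $g_\ell\to-\infty$. Consequently
$$\Lambda_0\ne\emptyset,\qquad\bar r:=\sum_{\ell\in\Lambda_1}r_\ell<1.$$

Put $R_0=\sum_{j\in\Lambda_0}R_j$. Let $P_\ell=\log(R_0/R_\ell)$ for $\ell\in\Lambda$, and $z_v=U_v/R_0$ for noncritical $v$. With sums over noncritical $v$, we have
$$\frac{\tilde V_\ell}{R_\ell}=1+k_\ell+e^{P_\ell}\sum_{\pi(v)=\ell}z_v,\qquad\frac{\tilde V_c}{R_0}=1+\sum_{j\in\Lambda_1}e^{-P_j}+\sum_{\pi(v)=c}z_v,$$
$$\frac{\dot R_0}{R_0}=1-\sum_{j\in\Lambda_0}e^{-P_j}\Big(1-\frac{R_j}{\tilde V_j}\Big).$$
It follows that
$$\dot P_\ell=\beta_\ell+f_\ell,\qquad\dot g_\ell=r_\ell e^{P_\ell}\Big(1+\sum_{j\in\Lambda_1}e^{-P_j}\Big)-1+\tilde f_\ell,\qquad\dot z_v=h_vz_v.\tag{7.4}$$
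Here $f,\tilde f,h$ are smooth functions of $(P,\beta,z)$. The functions $f$ and $\tilde f$ vanish when $z=0$, and $h_v=\gamma_v-1+o(1)$.

The vector $(P,\beta,z)$ stays within $o(1)$ of a fixed point $(P^*,0,0)$. At $P^*$, the derivative of the main term of $\dot g$ is the operator
$$(Au)_\ell=u_\ell-\sum_{j\in\Lambda_1}r_ju_j\qquad(\ell\in\Lambda_1).$$
Fix $\alpha\in(0,\frac1{10})$ with $5\alpha<1-\gamma_v$ for all noncritical $v$. For $\ell\in\Lambda_1$ put $\nu_\ell=\sqrt{K_\ell(m)/m}=o(1)$. By (5.1), there are $\delta_m\to0$ such that
$$|z|\le\delta_me^{-4\alpha\tau},\qquad h_v\le-4\alpha,\qquad k_\ell\le C\nu_\ell^2e^{\alpha\tau}.\tag{7.5}$$

**Step 3: two copies.** Take two independent copies under $\mathbf P_m$ and work on $\Omega_m\cap\Omega_m'$. Regard each copy as a step function of its own clock. At equal clock values define
$$\mathsf p=\sqrt m\,(P-P'),\qquad\mathsf g=\sqrt m\,(g-g'),\qquad\mathsf z=\sqrt m\,(z-z').$$
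By (7.1), $\mathsf p_\ell(\tau)\to0$ as $\tau\to\infty$ for $\ell\in\Lambda_1$.

Since $d\beta/dg=k/(1+k)^3$, we can write $\sqrt m(\beta_\ell-\beta'_\ell)=b_\ell\mathsf g_\ell$ with
$$0<b_\ell(\tau)\le C\nu_\ell^2e^{\alpha\tau}.$$
For $\ell\in\Lambda_0$, read $b_\ell\mathsf g_\ell$ as $0$. Put $\mathcal E=|\mathsf z|+\delta_me^{-4\alpha\tau}(|\mathsf p|+|b\mathsf g|)$. From (7.2), (7.4) and (7.5),
$$\mathsf p_\ell(\tau)=M_\ell(\tau)+\int_0^\tau\big(b_\ell\mathsf g_\ell+O(\mathcal E)\big)\,ds,\tag{7.6}$$
$$\mathsf g_\ell(\tau)=\nu_\ell^{-1}N_\ell(\tau)+\int_0^\tau\big((A\mathsf p)_\ell+o(1)|\mathsf p|+O(\mathcal E)\big)\,ds,\tag{7.7}$$
$$\mathsf z_v(\tau)=L_v(\tau)+\int_0^\tau\big(h_v\mathsf z_v+O(\delta_me^{-4\alpha s})(|\mathsf p|+|b\mathsf g|+|\mathsf z|)\big)\,ds.\tag{7.8}$$
The processes $M,N,L$ start at $0$. Each is the difference of the two copies' rescaled martingales from (7.2), plus a remainder from the Taylor and discretization errors. For each copy, this remainder is within $\sqrt m\,n^{-1+o(1)}=o(1)t^{-1/2}$ of its limit.

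The martingale increments in $M$ and $N$ have conditional variance at most $Ct^{-1+o(1)}/n$. Those in $L$ have conditional variance at most $o(1)t^{-1}/n$.

Pass to a subsequence of $m$ along which all the ratios $U_v(m)/K_{\pi(v)}(m)$, for critical $v$, converge. Apply Lemma 8 with $\lambda=0$.

* For $M_\ell$, $\ell\in\Lambda_1$, the limiting coefficients are positive on the edges $cj$ with $j\in\Lambda_0$, negative on $c\ell$, and zero elsewhere.
* For $N_\ell$, they are the limits of $\sqrt{U_v(m)/K_\ell(m)}$ on the critical edges $v\ell$, and zero elsewhere.

So $(M_\ell(\infty),N_\ell(\infty))_{\ell\in\Lambda_1}$ converges to a centred Gaussian vector with nondegenerate coordinates. Its $N$-coordinates are independent of each other and of the $M$-coordinates. In the limit, all the products $M_\ell(\infty)N_\ell(\infty)$ are positive with probability $2^{-|\Lambda_1|}$.

Combining this with (M), we find a constant $C_0$ such that the following hold together, with probability bounded away from $0$:
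$$\begin{gathered}M_\ell(\infty)N_\ell(\infty)\ge1/C_0\quad(\ell\in\Lambda_1),\\ |M(\infty)-M(\tau)|+|N(\infty)-N(\tau)|\le C_0e^{-2\alpha\tau},\qquad|L(\infty)-L(\tau)|\le o(1)e^{-2\alpha\tau}\quad(\tau\ge0).\end{gathered}\tag{7.9}$$
In particular $|M_\ell(\infty)|,|N_\ell(\infty)|\ge C_0^{-2}$ on $\Lambda_1$. We show deterministically that (7.9) is impossible for large $m$.

**Step 4: the errors are small.** Put
$$\mu=1+\sup_\tau|\mathsf p|,\qquad\mathcal I=\sup_\tau e^{2\alpha\tau}\mathcal E.$$
Both are finite, by (7.5) and the boundedness of $P$ and $\beta$. By (7.7), $|\mathsf g_\ell|\le C(\nu_\ell^{-1}+\tau\mu+\mathcal I)$. Hence $|b\mathsf g|\le Ce^{2\alpha\tau}(\mu+\mathcal I)$.

By (7.8), the function $u=\mathsf z_v+L_v(\infty)-L_v(\tau)$ satisfies $u(0)=o(1)$ and
$$\frac{du}{d\tau}=h_vu+o(1)e^{-2\alpha\tau}(\mu+\mathcal I).$$
Since $h_v\le-4\alpha$, we get $|\mathsf z|\le o(1)e^{-2\alpha\tau}(\mu+\mathcal I)$. Altogether $\mathcal I\le o(1)(\mu+\mathcal I)$, so $\mathcal I=o(\mu)$.

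**Step 5: a maximum principle.** For $\ell\in\Lambda_1$ define
$$\hat{\mathsf g}_\ell(\tau)=\mathsf g_\ell(\tau)+\frac{N_\ell(\infty)-N_\ell(\tau)}{\nu_\ell}-\int_\tau^\infty\big(A(M(\infty)-M(s))\big)_\ell\,ds,$$
$$\hat{\mathsf p}_\ell(\tau)=M_\ell(\infty)+\int_0^\tau b_\ell\hat{\mathsf g}_\ell\,ds.$$
Both functions are locally absolutely continuous. We have $|\hat{\mathsf g}_\ell-\mathsf g_\ell|\le C\nu_\ell^{-1}e^{-2\alpha\tau}$, so $\int_0^\infty b_\ell|\hat{\mathsf g}_\ell-\mathsf g_\ell|\,ds=O(\nu_\ell)=o(1)$. By (7.6) and Step 4, uniformly in $\tau$,
$$\hat{\mathsf p}_\ell=\mathsf p_\ell+M_\ell(\infty)-M_\ell(\tau)+o(\mu).\tag{7.10}$$

Let $\hat\mu=\sup_\tau\max_{\ell\in\Lambda_1}|\hat{\mathsf p}_\ell|\ge C_0^{-2}$. For $\ell\in\Lambda_0$, (7.6) gives $|\mathsf p_\ell|\le C+o(\mu)$. Together with (7.10), this yields $\mu\le C\hat\mu$. From (7.7), (7.9), (7.10) and $\mathsf p_\ell\to0$, we obtain for large $m$ and all $\ell\in\Lambda_1$:
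$$\frac{d\hat{\mathsf p}_\ell}{d\tau}=b_\ell\hat{\mathsf g}_\ell,\qquad\frac{d\hat{\mathsf g}_\ell}{d\tau}=(A\hat{\mathsf p})_\ell+o(\hat\mu),$$
$$\hat{\mathsf p}_\ell(0)\,\hat{\mathsf g}_\ell(0)>0,\qquad\limsup_{\tau\to\infty}|\hat{\mathsf p}_\ell|=o(\hat\mu).$$

By the last relation, $\hat\mu$ is attained at some leaf $\ell$ and some finite time $\tau_*$. Exchanging the copies if necessary, assume $\hat{\mathsf p}_\ell(\tau_*)=\hat\mu$. Then $(A\hat{\mathsf p})_\ell(\tau_*)\ge(1-\bar r)\hat\mu$, so $\hat{\mathsf g}_\ell$ is strictly increasing near $\tau_*$.

If $\hat{\mathsf g}_\ell(\tau_*)\ge0$, then $\hat{\mathsf p}_\ell>\hat\mu$ just after $\tau_*$. If $\hat{\mathsf g}_\ell(\tau_*)<0$, the sign condition at $0$ forces $\tau_*>0$, and then $\hat{\mathsf p}_\ell>\hat\mu$ just before $\tau_*$. Both are impossible. ∎

## 8. Proof of Theorem 1

### Part (a)

By Propositions 6, 9 and 10, the triple $(S,x^*,\pi)$ satisfies (C1)–(C3). Choose $\eta\in(0,\frac13)$ smaller than $\gamma_v$ and $1-\gamma_v$ for every marginal $v$. All non-core edges then have weight $O(n^{1-\eta})$.

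Consider a star with centre $c$ and common value $w$, and put $R=\sum_\ell V_{c\ell}$, summing over its leaves. We have $V_c=R+O(n^{1-\eta})$ and $V_\ell=V_{c\ell}+O(n^{1-\eta})$. Hence
$$\sum_\ell a_{c\ell}q_{c\ell}=w+O(n^{-\eta}),\qquad y_{c\ell}=\frac{wn}R+O(n^{-\eta}).\tag{8.1}$$
Almost surely $\sum_{k<n}\xi_e(k)=o(n^{2/3})$ for every edge. So $R=wn+O(n^{1-\eta})$, and $y_e=1+O(n^{-\eta})$ on $S$. By (2.5), $x_e(n)=x_e^*+O(n^{-\eta})$ on $S$.

At a marginal vertex $v$, all edges other than $v\pi(v)$ have weight $n^{o(1)}$, by Propositions 6 and 9. Therefore
$$y_{v\pi(v)}=\frac{w_{v\pi(v)}}{x_{\pi(v)}(n)}\cdot\frac{V_{v\pi(v)}}{V_v}=\gamma_v+O(n^{-\eta}).$$
By Lemma 3, $V_{v\pi(v)}/n^{\gamma_v}$ converges to a finite positive limit. So does $V_v/n^{\gamma_v}$.

If $u,v$ are marginal neighbours, then $\sum_n1/(V_uV_v)<\infty$ by Lemma 3. This now forces the strict inequality $\gamma_u+\gamma_v>1$, which is (C4). By part 3 of Proposition 9, $uv\notin E_\infty$. Thus $E_\infty=S\cup\{v\pi(v):v\notin B\}$. ∎

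### Part (b)

Fix a configuration $(S,x,\pi)$, and assume $\epsilon<\min_{e\in S}x_e$. Here $x_e$ without an argument is the prescribed value. Put $F=S\cup\{v\pi(v):v\notin B\}$, and $\gamma_i=1$ for $i\in B$. By (C3) and (C4), we can choose $\eta\in(0,\frac13)$ such that
$$\gamma_v+2\eta<1\quad(v\notin B),\qquad\gamma_i+\gamma_j-2\eta>1\quad(ij\in E).$$

**Reaching the configuration.** Consider the following way to play $m$ rounds. Every $v\notin B$ always chooses $\pi(v)$. For each such $v$, reserve $\lceil m^{\gamma_v}\rceil$ rounds in which $\pi(v)$ chooses $v$ and Nature allows this edge. Otherwise, leaves choose their centre, a centre $c$ chooses the leaf $\ell$ with probability $x_{c\ell}/x_c$, and Nature plays as usual.

By the law of large numbers, this produces histories of length $m$ in which no edge outside $F$ succeeds and
$$V_e(m)=x_em+o(m)\quad(e\in S),\qquad V_{v\pi(v)}(m)\asymp m^{\gamma_v}\quad(v\notin B).$$
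Each such history has positive probability for the true process, because every choice has positive probability. Condition on one of them, and let $m\to\infty$.

**Staying there.** Let $\sigma$ be the first $n\ge m$ at which one of the following happens:

* an edge outside $F$ has succeeded;
* $|x_e(n)-x_e|>\epsilon/2$ for some $e\in S$;
* $V_{v\pi(v)}(n)\notin[n^{\gamma_v-\eta},n^{\gamma_v+\eta}]$ for some $v\notin B$.

With probability tending to $1$, the following three statements hold.

1. No edge outside $F$ succeeds up to and including round $\sigma$. Indeed, before $\sigma$ such an edge $ij$ has $q_{ij}\le Cn^{-(\gamma_i+\gamma_j-2\eta)}$, which is summable.
2. $|\sum_{m\le k<n}\xi_e(k)|\le n^{2/3}$ for all $e$ and all $n\ge m$. This follows from Azuma's inequality.
3. For all $e\in F$, the oscillation in Lemma 3 is $o(1)$. This holds because $V_e(m)\to\infty$.

Assume all three. The estimates (8.1) hold before $\sigma$, with constants independent of $m$. So $R(n)=wn+o(m)+O(n^{1-\eta})$ for each star, and
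$$\sum_{m\le n<\sigma}\frac{|y_e-1|}n=o(1)\qquad(e\in S).$$
By statement 3, $x_e(n)=x_e+o(1)$ on $S$, uniformly for $m\le n\le\sigma$. Consequently $y_{v\pi(v)}=\gamma_v+o(1)$ before $\sigma$. By statement 3 again, $V_{v\pi(v)}(n)=n^{\gamma_v+o(1)}$ uniformly for $m\le n\le\sigma$.

For large $m$, none of the stopping conditions can therefore occur, so $\sigma=\infty$. On this event the configuration in (a) has the prescribed $S$ and $\pi$, and its rates are within $\epsilon/2$ of $x$. ∎
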